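\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\numberwithin{equation}{subsection}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
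\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\rank}{rank}

\title[Torsion homology and Gaussian area]{Torsion homology of arithmetic groups and the Gaussian area of a cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Why is the growth rate in the Bergeron--Venkatesh theorem on torsion homology positive? We express it through the Gaussian area of a cone, and its sign then follows from one integration by parts. This gives a proof of their theorem without the Plancherel formula and without the classification of real Lie algebras.
\end{abstract}
\maketitle
\tableofcontents

\section{Exponential growth of torsion}

In a tower of finite covers of a closed manifold, Betti numbers grow at most linearly with the degree, and in an exhaustive normal tower the rate is an $L^2$-invariant \cite{Lu}. Bergeron and Venkatesh \cite{BV} found arithmetic towers in which the logarithm of the order of the torsion homology grows linearly, at a rate given by the $L^2$-torsion. Our aim is a short proof of their theorem.

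\subsection{}\label{setting}
Let $\G$ be a connected semisimple $\Q$-anisotropic group, $G$ the identity component of $\G(\R)$, and $K\subset G$ a maximal compact subgroup. Put $S=G/K$ and $\delta=\rank G-\rank K$, the ranks being complex ranks.

Let $\Gamma\subset\G(\Q)\cap G$ be a congruence lattice, and let $\Gamma_1\supset\Gamma_2\supset\cdots$ be congruence subgroups of $\Gamma$ with trivial intersection. As in \cite[\S\S3--4]{BV} we work with manifolds: $\Gamma_N$ is torsion-free for large $N$, which is automatic in a normal tower. Volumes are orbifold volumes, so $\vol(\Gamma_N\bs S)=[\Gamma:\Gamma_N]\vol(\Gamma\bs S)$.

An \emph{arithmetic module} is a $\Gamma$-stable lattice $M$ in a nonzero $\Q$-representation of $\G$. It is \emph{strongly acyclic} if, for some $\eta>0$ and all $N$, the Laplacians on $M\otimes\C$-valued forms on $\Gamma_N\bs S$ are $\geq\eta$. The homology groups below are then finite for large $N$.

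\begin{thm}[{\cite[Theorem 1.4]{BV}}]\label{main}
Let $\delta=1$, and write $\dim S=2m+1$. There exist strongly acyclic arithmetic modules. For each such module $M$,
\begin{equation}\label{sharp}
\lim_N\sum_j(-1)^{j+m}\frac{\log|H_j(\Gamma_N,M)|}{[\Gamma:\Gamma_N]}=c_{G,M}\vol(\Gamma\bs S),
\end{equation}
where $(-1)^mc_{G,M}$ is the $L^2$-torsion per unit volume, and $c_{G,M}>0$. In particular,
\[
\liminf_N\sum_{j\equiv m\ (2)}\frac{\log|H_j(\Gamma_N,M)_{\rm tors}|}{[\Gamma:\Gamma_N]}\geq c_{G,M}\vol(\Gamma\bs S)>0 .
\]
\end{thm}

\noindent\emph{Remark.} The proof in \cite{BV} requires the injectivity radius to tend to infinity. Ours does not, and so it also covers towers that are not normal. Neither proof treats non-normal towers in which every $\Gamma_N$ has torsion.

\subsection{}
As in \cite{BV}, M\"uller's theorem converts homology into analytic torsion, and the latter approaches its $L^2$ analogue. The real work is to evaluate the limit and find its sign. We do this in two steps.

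First, the heat kernel of any homogeneous bundle on $S$ is an integral of the elementary heat kernel of the \emph{complex} group $\G(\C)$. This one formula yields both the Gaussian bounds and the value on the diagonal.

Second, let $h(t)$ be the alternating sum of local heat traces that defines the $L^2$-torsion. When $\delta=1$, Weyl denominators cancel and leave
\[
\sqrt t\,h(t)=(-1)^{m+1}\cdot(\text{positive constant})\cdot A(\sqrt t),
\]
where $A$ is a Gaussian integral with a moving centre. Integration by parts shows that $A$ is decreasing, and the growth rate is a positive multiple of $\int_0^\infty(A(0)-A(s))s^{-2}ds$.

\medskip
\noindent\emph{Example.} On hyperbolic $3$-space, with trivial coefficients, $\sqrt t\,h(t)$ equals $(4\pi)^{-3/2}\bigl(4+2(1-e^{-t})/t\bigr)$, which is visibly decreasing.

\subsection{}
The evaluation in \cite[\S5]{BV} extends that of Olbrich \cite{Ol}. It uses Harish-Chandra's Plancherel formula, the characters of discrete series and Blattner's formula. The sign is then checked by classification, with an interpolation argument for hyperbolic spaces (compare \cite{HS}) and a separate computation for $\mathrm{SL}_3$. M\"uller and Pfaff \cite{MP} also use the Plancherel formula and the classification. Another route to the evaluation is Bismut's formula for orbital integrals \cite{Bi}, proved with the hypoelliptic Laplacian; see \cite{Sh,Li}. We need none of these results, and we also avoid the Dirac inequality of \cite[Lemma 4.1]{BV}. Apart from \S\ref{nonnormal}, the only deep input is M\"uller's theorem.

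Several ideas are borrowed. The passage to the complex group is due to Flensted-Jensen \cite{FJ}, who applied it to the scalar heat kernel; see \cite{Shi} for a recent variant. Our formula \eqref{diag} is the case of the identity element in \cite[Theorem 6.1.1]{Bi}, here proved directly. The limit argument is that of \cite{Lo,BV}. Spectral gaps for large highest weights appear in \cite{BMZ,MP}, and coadjoint orbits describe the large-weight asymptotics of torsion in \cite{BMZ}. Lemma \ref{mono} is an instance of the monotonicity of Gaussian area in \cite[\S7]{CM}. What we believe to be new is the link between that monotonicity and torsion, and the resulting uniform proof of positivity.

\subsection{Organization of the paper.}
Known facts are collected in \S\ref{prelim}. We construct the heat kernel in \S\ref{heat}, pass to the limit in \S\ref{limit}, and determine the sign in \S\ref{sign}. Strongly acyclic modules are produced in \S\ref{exist}. A reader interested in normal towers can omit \S\ref{nonnormal}.

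\section{Roots, Laplacians and analytic torsion}\label{prelim}

Everything in this section is classical.

\subsection{}
Realize $G_\C=\G(\C)$ as a matrix group so that $G$ and $G_\C$ are stable under the adjoint $g\mapsto g^*$, and $K=G\cap U$, where $U$ is the group of unitary elements of $G_\C$. Let $\fg=\fk\oplus\fp$ be the Cartan decomposition. The Hermitian elements of $\fg_\C$ form the space
\[
\fh=\fp\oplus\fq,\qquad \fq=i\fk .
\]
A fixed positive multiple of the Killing form gives an inner product on $\fh$, with $\fp\perp\fq$, and a metric on $S$. Put $d=\dim\fp$ and $n=\dim\fh$.

Compact groups have Haar measure of mass one, and $G$ has the measure determined by those of $S$ and $K$. We abbreviate $\Ad(u)Z$ to $uZ$. The letter $L$ denotes Laplace--Beltrami operators, with the sign of $\sum\partial_i^2$.

\subsection{}\label{roots}
Let $\fb\subset\fq$ be a maximal abelian subspace. Its centralizer in $\fh$ is a maximal abelian subspace $\ft=\fb\oplus\fa$, where $\fa\subset\fp$ has dimension $\delta$. We regard roots and weights as vectors in $\ft$, and write $W$ for the Weyl group. No root vanishes on $\fb$, so we can define positivity by a generic element of $\fb$. The Cartan involution, which acts on $\ft$ as the reflection in $\fb$, then permutes the positive roots. Let $\nu$ be their number and $\rho$ their half-sum, and put
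\[
P(Z)=\prod_{\alpha>0}\langle\alpha,Z\rangle,\qquad
D(Z)=\prod_{\alpha>0}2\sinh\frac{\langle\alpha,Z\rangle}2=\sum_{w\in W}\sgn(w)e^{\langle w\rho,Z\rangle}.
\]
The polynomial $P$ is harmonic, and it is invariant under the reflection in $\fb$. The quotient $J=D/P\geq1$ extends to a smooth $U$-invariant function on $\fh$. Define $P_\fk,D_\fk,J_\fk,\rho_\fk$ in the same way for $\fb\subset\fq$.

For $K$-invariant functions on $\fq$, Weyl's integration formula reads
\begin{equation}\label{weyl}
\int_\fq\varphi=\kappa\int_\fb\varphi P_\fk^2,\qquad\text{for a constant }\kappa>0 .
\end{equation}
For $U$-invariant functions on $\fh$, we have on the regular part of $\ft$ \cite[Ch.~II, \S3]{He}
\begin{equation}\label{radial}
L_\fh\varphi=P^{-2}\dv_\ft(P^2\nabla\varphi)=P^{-1}L_\ft(P\varphi).
\end{equation}
Let $E$ be an irreducible representation of $G_\C$, with highest weight $\lambda$ and character $\chi_E$, and put $\Lambda=\lambda+\rho$. The character formulas of Weyl and Kirillov \cite[Ch.~8]{BGV} state that, for $Z\in\ft$,
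\begin{equation}\label{kirillov}
D(Z)\chi_E(e^Z)=\sum_{w\in W}\sgn(w)e^{\langle w\Lambda,Z\rangle}=\dim E\cdot P(Z)\int_Ue^{\langle u\Lambda,Z\rangle}du .
\end{equation}

\subsection{}
Let $\Gamma'\subset G$ be a torsion-free cocompact lattice and $(\tau,V)$ a finite-dimensional unitary representation of $K$. By a \emph{section} we mean a smooth map $\varphi:\Gamma'\bs G\to V$ with $\varphi(gk)=\tau(k)^{-1}\varphi(g)$. The Casimir operator is
\[
\Omega=\sum X_a^2+\sum Y_b^2,
\]
for orthonormal bases $(X_a)$ of $\fp$ and $(Y_b)$ of $\fq$. On sections, $-\sum X_a^2\geq0$ is the connection Laplacian, and $\sum Y_b^2$ acts by the matrix $\sum d\tau(Y_b)^2$.

Give $E$ a $U$-invariant metric. The $E$-valued $j$-forms on $\Gamma'\bs S$ are the sections for $V_j=\bigwedge^j\fp^*\otimes E$. By Kuga's lemma \cite[II.2.5]{BW}, their Hodge Laplacian is
\begin{equation}\label{kuga}
\Delta_j=|\Lambda|^2-|\rho|^2-\Omega .
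\end{equation}
A reducible representation is an orthogonal sum of irreducible ones, and $\Delta_j$ splits accordingly.

\subsection{}
Suppose that all the $\Delta_j$ are invertible, and let $\zeta_j(z)=\Tr\Delta_j^{-z}$. The analytic torsion $T$ is defined by $\log T=\frac12\sum_j(-1)^jj\,\zeta_j'(0)$.

M\"uller's theorem \cite{Mu} says that, for an acyclic unimodular flat bundle on a closed oriented manifold of odd dimension, $T$ equals the Reidemeister torsion. Our bundles are unimodular because $\G$ is semisimple. For $E=M\otimes\C$, the Reidemeister torsion is $\prod_j|H^j(\Gamma',M)|^{(-1)^{j+1}}$; see \cite[\S1]{Ch}. When $d$ is odd, Poincar\'e duality therefore gives
\begin{equation}\label{muller}
\log T=\sum_j(-1)^j\log|H_j(\Gamma',M)| .
\end{equation}

\section{Heat kernels from the complex group}\label{heat}

The group $G$ and the symmetric space $G_\C/U$ can both be seen as real forms of $G_\C$. We use this to carry solutions of the heat equation from one to the other.

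\subsection{}
Let $\cH=\exp\fh\cong G_\C/U$. The group $G_\C$ acts on $\cH$ by $x\mapsto gxg^*$. Give $\cH$ the invariant metric that agrees at $1$ with the inner product of $\fh$; its geodesics are the curves $s\mapsto ge^{sZ}g^*$.

Put $\sigma(x)=\sinh(x/2)/(x/2)$. The differential of $\exp$ at $Z$, moved back to $1$ by $e^{-Z/2}$, is $\sigma(\ad Z)$. This operator is $\geq1$ and has determinant $J(Z)^2$. Consequently
\begin{equation}\label{expand}
\dist(e^Z,e^{Z'})\geq|Z-Z'| ,
\end{equation}
and the radial part of $L_\cH$ is obtained by putting $D$ for $P$ in \eqref{radial}:
\[
D^{-2}\dv_\ft(D^2\nabla\varphi)=D^{-1}(L_\ft-|\rho|^2)(D\varphi).
\]
Thus $L_\cH=J^{-1}(L_\fh-|\rho|^2)J$ on $U$-invariant functions. It follows that the invariant kernel $p_t(x,y)$ defined by
\begin{equation}\label{pt}
p_t(1,e^Z)=(4\pi t)^{-n/2}e^{-t|\rho|^2}J(Z)^{-1}e^{-|Z|^2/4t}
\end{equation}
solves the heat equation on $\cH$. This is Gangolli's formula \cite{Ga}.

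\subsection{}
Extend $\tau$ holomorphically to $K_\C=K\exp\fq$. Call a smooth map $F:\cH\to\End V$ \emph{equivariant} if $F(kxk^*)=\tau(k)F(x)\tau(k^*)$ for all $k\in K_\C$. Its \emph{transfer} is the smooth map $f:G\to\End V$ given by
\[
f(ke^X)=\tau(k)F(e^X)\qquad(k\in K,\ X\in\fp).
\]
It satisfies $f(kgk')=\tau(k)f(g)\tau(k')$ for $k,k'\in K$.

\begin{lem}\label{dual}
The transfer of $L_\cH F$ is $\Omega f$.
\end{lem}

\begin{proof}
Since $\Omega$ commutes with translations, it is enough to compare the two at $e^{X_0}=a^2$, where $X_0\in\fp$ and $a=e^{X_0/2}$. Consider
\[
\Psi:\fk_\C\times\fp_\C\to G_\C,\qquad\Psi(Y,X)=e^Ye^Xe^Y .
\]
Its differential at $(0,X_0)$, multiplied on both sides by $a^{-1}$, is
\[
(Y,X)\mapsto2\cosh(\tfrac12\ad X_0)Y+\sigma(\ad X_0)X .
\]
Both operators are even in $\ad X_0$, so they preserve $\fk_\C$ and $\fp_\C$. They are invertible because $\ad X_0$ has real eigenvalues. Hence $\Psi$ is a holomorphic chart near $a^2$. It restricts to a chart of $G$ on $\fk\times\fp$, and to a chart of $\cH$ on $\fq\times\fp$. In these charts $f$ and $F$ have the same expression,
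\[
\tau(e^Y)F(e^X)\tau(e^Y).
\]
Replace $X\mapsto F(e^X)$ in this expression by its second-order Taylor polynomial at $X_0$. We get a holomorphic function $\psi$ near $a^2$ that agrees to second order with $f$ along $G$ and with $F$ along $\cH$. Now
\[
\Omega\psi(a^2)=\sum_Z\frac{d^2}{ds^2}\Big|_{s=0}\psi(ae^{sZ}a)=L_\cH\psi(a^2),
\]
where $Z$ runs over an orthonormal basis of $\fh$. The first equality holds because $\psi$ is holomorphic and $\Omega$ is $\Ad(a)$-invariant. The second holds because the curves are geodesics with orthonormal initial velocities.
\end{proof}

\begin{prop}\label{kernel}
Let $\cQ=\exp\fq\subset\cH$, with its Riemannian volume, and let $f_t$ be the transfer of
\[
F_t(x)=\int_\cQ p_t(x,y)\tau(y)\,dy .
\]
On sections over $\Gamma'\bs S$, the operator $e^{t\Omega}$ has kernel $\sum_{\gamma\in\Gamma'}f_t(g^{-1}\gamma g')$. For each $t_0>0$ there is a constant $C$ such that
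\begin{equation}\label{gauss}
\|f_t(g)\|\leq Ct^{-d/2}e^{-\dist(K,gK)^2/4t}\qquad(0<t\leq t_0).
\end{equation}
Moreover,
\begin{equation}\label{diag}
f_t(1)=(4\pi t)^{-n/2}e^{-t|\rho|^2}\int_\fq e^{-|Y|^2/4t}\,\frac{J_\fk(Y)^2}{J(Y)}\,\tau(e^Y)\,dY .
\end{equation}
\end{prop}

\begin{proof}
In the coordinate $y=e^Y$ we have $dy=J_\fk(Y)^2dY$, which gives \eqref{diag}. Since $\|\tau(e^Y)\|J_\fk(Y)^2$ grows at most exponentially in $|Y|$, the integral defining $F_t(x)$ converges locally uniformly in $(t,x)$. So $F_t$ is a weak, hence smooth, solution of the heat equation. It is equivariant because $K_\C$ acts on $\cQ$ by isometries. Lemma \ref{dual} now gives $\partial_tf_t=\Omega f_t$.

For $X\in\fp$ and $Y\in\fq$, \eqref{expand} and \eqref{pt} show that
\[
t^{n/2}p_t(e^{\sqrt tX},e^{\sqrt tY})\leq(4\pi)^{-n/2}e^{-(|X|^2+|Y|^2)/4},
\]
and the left side tends to the right side as $t\to0$. Integrating over $Y$ and using dominated convergence, we obtain, for $t\leq t_0$,
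\begin{equation}\label{scale}
\begin{gathered}
\|t^{d/2}F_t(e^{\sqrt tX})\|\leq Ce^{-|X|^2/4},\\
\lim_{t\to0}t^{d/2}F_t(e^{\sqrt tX})=(4\pi)^{-d/2}e^{-|X|^2/4}\,\mathrm{Id}.
\end{gathered}
\end{equation}
The first assertion is \eqref{gauss}.

Given a section $\varphi$, put
\[
\varphi_t(g)=\int_Gf_t(g^{-1}g')\varphi(g')\,dg'=\int_\fp F_t(e^X)\varphi(ge^X)\,v(X)\,dX .
\]
Here $v$ is the volume density of $S$ in normal coordinates; it grows at most exponentially and $v(0)=1$. The integral converges locally uniformly, and $\Omega$ is invariant under translations and inversion. So $\varphi_t$ is a section satisfying $\partial_t\varphi_t=\Omega\varphi_t$, again weakly and hence smoothly. By \eqref{scale}, $\varphi_t\to\varphi$ uniformly as $t\to0$. Uniqueness for the heat equation on the closed manifold $\Gamma'\bs S$ gives $\varphi_t=e^{t\Omega}\varphi$. Folding the first integral over $\Gamma'$ gives the stated kernel.
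\end{proof}

\section{The limit along a tower}\label{limit}

\subsection{}\label{farber}
Discarding the first terms of the tower and replacing $\Gamma$ by one of the $\Gamma_N$, we may suppose that $\Gamma$ is torsion-free. Let $\fix_N(\gamma)$ be the proportion of points of $\Gamma/\Gamma_N$ fixed by $\gamma\in\Gamma$. Then
\begin{equation}\label{fix}
\fix_N(\gamma)\to0\qquad\text{for every }\gamma\neq1 .
\end{equation}
In a normal tower this is clear, as $\fix_N(\gamma)=0$ once $\gamma\notin\Gamma_N$. The general case is Lemma \ref{congr}.

Let $E$ be irreducible, and let $f_{j,t}$ be the function of Proposition \ref{kernel} for $V_j$, multiplied by $e^{-t(|\Lambda|^2-|\rho|^2)}$. By \eqref{kuga}, it gives the kernel of $e^{-t\Delta_j}$. Put
\[
h(t)=\sum_j(-1)^jj\,\tr f_{j,t}(1).
\]
The $L^2$-torsion per unit volume is defined by analytic continuation in $z$, exactly as in \cite[\S4.4]{BV}:
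\begin{equation}\label{l2}
t^{(2)}(E)=\frac12\frac d{dz}\Big|_{z=0}\frac1{\Gamma(z)}\int_0^\infty t^{z-1}h(t)\,dt .
\end{equation}

\begin{thm}\label{approx}
Suppose that $\Delta_j\geq\eta>0$ on $\Gamma_N\bs S$ for all $j$ and $N$, and let $T_N$ be the analytic torsion. Then $h$ decays exponentially at infinity, \eqref{l2} is well defined, and
\[
\frac{\log T_N}{\vol(\Gamma_N\bs S)}\longrightarrow t^{(2)}(E).
\]
\end{thm}

\begin{proof}
Let $\mathcal F$ be a fundamental domain for $\Gamma$ in $G$. A fundamental domain for $\Gamma_N$ consists of $[\Gamma:\Gamma_N]$ translates of $\mathcal F$. So Proposition \ref{kernel} gives, on $\Gamma_N\bs S$,
\begin{equation}\label{trace}
\frac{\Tr e^{-t\Delta_j}}{\vol(\Gamma_N\bs S)}=\tr f_{j,t}(1)+\sum_{\gamma\in\Gamma,\ \gamma\neq1}\frac{\fix_N(\gamma)}{\vol\mathcal F}\int_{\mathcal F}\tr f_{j,t}(g^{-1}\gamma g)\,dg .
\end{equation}
Each $\gamma\neq1$ moves every point of $S$ by at least a fixed $\ell>0$. The number of $\gamma$ that move a given point by at most $R$ is $e^{O(R+1)}$, uniformly in the point. By \eqref{gauss}, for $t\leq t_0$ the sum in \eqref{trace} is dominated by a convergent series, independent of $N$, whose sum is $O(t^{-d/2}e^{-\ell^2/8t})$.

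Let $h_N(t)$ be the sum over $j$ of \eqref{trace}, weighted by $(-1)^jj$. With constants independent of $N$, we have:
\begin{enumerate}
\item $h_N(t)\to h(t)$ for every $t>0$, by \eqref{fix};
\item $h_N(t)-h(t)=O(t^{-d/2}e^{-\ell^2/8t})$ for $t\leq1$;
\item $h_N(t)=O(e^{-\eta t})$ for $t\geq1$, because $\Tr e^{-t\Delta_j}\leq e^{-\eta(t-1)}\Tr e^{-\Delta_j}$.
\end{enumerate}
By (1), the bound (3) also holds for $h$. Hence the Mellin transform of $h_N-h$ is entire. The expression \eqref{l2} with $h_N$ in place of $h$ is $\log T_N/\vol(\Gamma_N\bs S)$. Since $1/\Gamma(z)=z+O(z^2)$, we conclude that \eqref{l2} is well defined and that
\[
\frac{\log T_N}{\vol(\Gamma_N\bs S)}-t^{(2)}(E)=\frac12\int_0^\infty\bigl(h_N(t)-h(t)\bigr)\frac{dt}t .
\]
The integral tends to $0$ by dominated convergence.
\end{proof}

\section{The sign of the $L^2$-torsion}\label{sign}

From now on $\delta=1$.

\subsection{}
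Let $\xi$ be a unit vector spanning $\fa$. For irreducible $E$ and real $s$, put
\[
A(s)=\int_\fb\int_UP(Z)^2e^{-|Z-s\,u\Lambda|^2}\,du\,dZ,\qquad C_E=\frac{\kappa\dim E}{2\pi^{n/2}} .
\]
The function $A$ is smooth, even and positive.

\begin{prop}\label{density}
We have $h(t)=(-1)^{m+1}C_E\,t^{-1/2}A(\sqrt t)$.
\end{prop}

\begin{proof}
The weights of $\fb$ on $\fp_\C$ are $0$, with multiplicity one, and $\pm\beta_1,\dots,\pm\beta_m$, where the $\beta_i$ are positive. Put $D_\fp=\prod_i2\sinh(\beta_i/2)$. Since $\fg=\fk\oplus\fp$, we have $D=D_\fk D_\fp$ on $\fb$. As in \cite{MS}, the character of $\sum(-1)^jj\bigwedge^j\fp^*$ on $\exp\fb$ is
\[
\frac d{dx}\Big|_{x=1}(1-x)\prod_i(1-xe^{\beta_i})(1-xe^{-\beta_i})=(-1)^{m+1}D_\fp^2 .
\]
Insert this in \eqref{diag} and apply \eqref{weyl}. The factors that appear combine to
\[
P_\fk^2\cdot\frac{J_\fk^2}{J}\cdot D_\fp^2=\frac{D^2}{J}=PD .
\]
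Therefore
\begin{equation}\label{flat}
h(t)=(-1)^{m+1}\kappa\,(4\pi t)^{-n/2}e^{-t|\Lambda|^2}\int_\fb e^{-|Y|^2/4t}P(Y)D(Y)\chi_E(e^Y)\,dY .
\end{equation}
Now use the last expression in \eqref{kirillov} and substitute $Y=2\sqrt t\,Z$. The form $P(Y)^2dY$ is homogeneous of degree $2\nu+\dim\fb=n-1$, and the result follows.
\end{proof}

\begin{lem}\label{mono}
For $s>0$,
\[
A'(s)=-2s\int_\fb\int_UP(Z)^2\langle u\Lambda,\xi\rangle^2e^{-|Z-s\,u\Lambda|^2}\,du\,dZ<0 .
\]
\end{lem}

\begin{proof}
The function $\Phi(Z)=\int_Ue^{2s\langle u\Lambda,Z\rangle}du$ on $\fh$ is $U$-invariant, and it satisfies
\[
L_\fh\Phi=4s^2|\Lambda|^2\Phi,\qquad\langle Z,\nabla\Phi\rangle=s\,\partial_s\Phi .
\]
Since $P$ is invariant under the reflection in $\fb$, the derivative $\partial_\xi P$ vanishes on $\fb$. So \eqref{radial} becomes, at points of $\fb$,
\[
4s^2|\Lambda|^2P^2\Phi=P^2\partial_\xi^2\Phi+\dv_\fb(P^2\nabla_\fb\Phi).
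\]
Multiply by $e^{-|Z|^2}$ and integrate by parts over $\fb$. Writing
\[
I(s)=\int_\fb P^2e^{-|Z|^2}\Phi\,dZ=e^{s^2|\Lambda|^2}A(s),
\]
we get
\[
4s^2|\Lambda|^2I(s)=\int_\fb P^2e^{-|Z|^2}\partial_\xi^2\Phi\,dZ+2sI'(s).
\]
Equivalently, $2se^{s^2|\Lambda|^2}A'(s)=-\int_\fb P^2e^{-|Z|^2}\partial_\xi^2\Phi\,dZ$, which is the stated formula. The inequality is strict: $\Lambda$ is regular, so $W\Lambda$ spans $\ft$, and $\langle u\Lambda,\xi\rangle$ is not identically zero.
\end{proof}

\noindent\emph{Remark.} Up to a constant, $A(s)$ is the Gaussian area, centred at $s\Lambda$, of the conical hypersurface $\Ad(U)\fb\subset\fh$. The vanishing of $\partial_\xi P$ says that this cone is minimal. This picture is not used in the proof.

\subsection{Proof of \eqref{sharp} and of positivity.}\label{end}
Define
\begin{equation}\label{cE}
c(E)=C_E\int_0^\infty\frac{A(0)-A(s)}{s^2}\,ds .
\end{equation}
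The integral converges because $A$ is smooth, even and bounded. By Lemma \ref{mono}, $c(E)>0$.

Let $M$ be strongly acyclic and let $E$ be an irreducible summand of $M\otimes\C$. Theorem \ref{approx} applies to $E$. By Proposition \ref{density}, $h(t)=bt^{-1/2}+O(t^{1/2})$ near $0$, where $b=(-1)^{m+1}C_EA(0)$. The Mellin transform of $h$ therefore continues to the strip $|\mathrm{Re}\,z|<\frac12$ as $\int_0^\infty t^{z-1}(h(t)-bt^{-1/2})\,dt$. Substituting $t=s^2$, we find
\begin{equation}\label{finitepart}
t^{(2)}(E)=\frac12\int_0^\infty\bigl(h(t)-bt^{-1/2}\bigr)\frac{dt}t=(-1)^mc(E).
\end{equation}
Sum over the irreducible summands of $M\otimes\C$ and apply \eqref{muller}. This proves \eqref{sharp}, with $c_{G,M}=\sum_Ec(E)>0$. Dropping the terms with $j\not\equiv m\pmod2$, which are nonpositive, gives the last assertion of Theorem \ref{main}. \qed

\medskip
\noindent\emph{Remark.} One can allow $\Gamma$ to meet other components of $\G(\R)$, since \S\S\ref{heat}--\ref{sign} work equally for disconnected $K$. If $\Gamma_N\bs S$ is not orientable, strong acyclicity should be read on the orientation cover. One then twists $E$ by the orientation character, which does not change $h$, and takes the equality of torsions from \cite{BZ}.

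\subsection{A closed formula.}
The proof does not need an evaluation of \eqref{cE}, but one is easily obtained. Write $w\Lambda=\mu_w+a_w\xi$ with $\mu_w\in\fb$. We claim that
\begin{equation}\label{closed}
c(E)=\frac\kappa{2(2\pi)^\nu}\sum_{w\in W}\sgn(w)\int_0^{|a_w|}P(\mu_w+y\xi)\,dy .
\end{equation}
This is the sum in \cite[Proposition 5.2]{BV}.

For $\mu\in\fb$, write $P(\mu+y\xi)=\sum_lP_l(\mu)y^{2l}$. Completing the square gives
\[
\int_\fb e^{-|Y|^2/4t+\langle\mu,Y\rangle}P(Y)\,dY=(4\pi t)^{(\dim\fb)/2}(2t)^\nu e^{t|\mu|^2}(e^{L_\fb/4t}P)(\mu).
\]
Since $P$ is harmonic, we may replace $L_\fb$ by $-\partial_\xi^2$. So \eqref{flat} and Weyl's formula give
\[
h(t)=\frac{(-1)^{m+1}\kappa}{(2\pi)^{\nu+1}}\sum_{w,l}\sgn(w)(-1)^l\,\Gamma(l+\tfrac12)P_l(\mu_w)\,t^{-l-1/2}e^{-ta_w^2}.
\]
After its singular part at $0$ is subtracted, $t^{-l-1/2}e^{-ta^2}$ has integral $\Gamma(-l-\frac12)|a|^{2l+1}$ against $dt/t$. Now \eqref{closed} follows from the second equality in \eqref{finitepart}, which holds for every $E$, and from the identity
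\[
(-1)^l\,\Gamma(l+\tfrac12)\Gamma(-l-\tfrac12)=-\frac{2\pi}{2l+1}.
\]

\medskip
\noindent\emph{Examples.} With trivial coefficients, \eqref{closed} gives the familiar values $1/(6\pi)$ and $31/(45\pi^2)$ for the hyperbolic spaces of dimensions $3$ and $5$ and curvature $-1$. For $\mathrm{SL}_3(\R)$ it gives $\frac34\pi/\vol(\mathrm{SU}_3/\mathrm{SO}_3)$. The arXiv versions of \cite{Ol} and \cite[\S5.9.3]{BV} disagree in this last normalization, with $\frac23$ and $1$ respectively in place of $\frac34$. Throughout, $c_{G,M}$ is the constant that \cite{BV} defines by \eqref{l2}.

\section{Strongly acyclic modules}\label{exist}

It remains to produce a strongly acyclic module. A crude estimate is enough. We write $Z_\fb$ for the orthogonal projection of $Z\in\ft$ to $\fb$.

\begin{lem}\label{gap}
There is a constant $C$, depending only on $\fg$ and the metric, with the following property. If $E$ is irreducible of highest weight $\lambda$, then on every compact quotient of $S$ and in every degree,
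\[
\Delta_j\geq|\lambda|^2-\Bigl(C+\max_{w\in W}|(w\lambda)_\fb|\Bigr)^2 .
\]
\end{lem}

\begin{proof}
In \eqref{kuga} we have $|\Lambda|^2-|\rho|^2\geq|\lambda|^2$ and $-\sum X_a^2\geq0$. The eigenvalues of $\sum d\tau(Y_b)^2$ are $|\mu+\rho_\fk|^2-|\rho_\fk|^2$, where $\mu$ runs over the highest weights of $\fk$ in $V_j$. Each $\mu$ is the sum of a weight of $\bigwedge^j\fp^*$ and the projection to $\fb$ of a weight of $E$. The weights of $E$ lie in the convex hull of $W\lambda$, so $|\mu+\rho_\fk|\leq C+\max_w|(w\lambda)_\fb|$.
\end{proof}

\subsection{}
Let $\mathcal A\supset W$ be the finite group of isometries of $\ft$ that preserve the roots. Since $\fb\neq\ft$, some dominant weight $\lambda$ of $\G$ lies outside all the subspaces $\omega\fb$ with $\omega\in\mathcal A$. There is then $\epsilon>0$ such that $|(\omega\lambda)_\fb|\leq(1-\epsilon)|\lambda|$ for every $\omega\in\mathcal A$.

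For a positive integer $l$, the representation of highest weight $l\lambda$ is defined over a number field. Restrict scalars to $\Q$, and let $M$ be a $\Gamma$-stable lattice in the result; one exists because $\Gamma$ is arithmetic. The Galois group acts on highest weights through $\mathcal A$, so all summands of $M\otimes\C$ have highest weights in $l\mathcal A\lambda$. Lemma \ref{gap} gives
\[
\Delta_j\geq l^2|\lambda|^2-\bigl(C+(1-\epsilon)l|\lambda|\bigr)^2,
\]
which is positive for large $l$. Thus $M$ is strongly acyclic. This completes the proof of Theorem \ref{main} for normal towers, and for all towers that satisfy \eqref{fix}. \qed

\section{Towers that are not normal}\label{nonnormal}

Quantitative forms of the following lemma are known for irreducible lattices \cite{ABB}; see also \cite{FL}. We give a soft proof, modelled on the Borel density theorem for invariant random subgroups in \cite{ABB}. It uses strong approximation in this form: a Zariski-dense subgroup of an arithmetic subgroup of a simply connected semisimple $\Q$-group has open closure in the group of finite adelic points (\cite[\S5]{No}; see also \cite{Pi}).

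\begin{lem}\label{congr}
If $\Gamma$ is torsion-free, then \eqref{fix} holds for every decreasing sequence of congruence subgroups with trivial intersection.
\end{lem}

\begin{proof}
Let bars denote closures in $\G(\A_f)$, and put $B=\bigcap_N\overline\Gamma_N$. Since $\Gamma_N$ is a congruence subgroup, $\Gamma/\Gamma_N=\overline\Gamma/\overline\Gamma_N$. Hence $B\cap\Gamma=1$, and $\fix_N(\gamma)$ decreases to the Haar measure of $\{g\in\overline\Gamma:\gamma\in gBg^{-1}\}$. Suppose that this measure is positive for some $\gamma\neq1$.

Let $\bL_g$ be the identity component of the Zariski closure of $\Gamma\cap gBg^{-1}$. This is a Borel function of $g$ with values in the countable set of $\Q$-subgroups of $\G$. As $\gamma$ has infinite order, some value $\bL\neq1$ is taken on a set of positive measure. Every $\Gamma$-conjugate of $\bL$ is taken on a set of the same measure, so a subgroup of finite index in $\Gamma$ normalizes $\bL$. By Borel density \cite[Ch.~4]{PR}, $\bL$ is a product of $\Q$-simple factors of $\G$.

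Fix $g$ with $\bL_g=\bL$. Let $\widetilde\bL\to\bL$ be the simply connected cover, and choose an arithmetic subgroup $\Sigma\subset\widetilde\bL(\Q)$ whose image has finite index in $\Gamma\cap\bL(\Q)$. The elements of $\Sigma$ that map into $gBg^{-1}$ are Zariski dense in $\widetilde\bL$. By strong approximation, $gBg^{-1}$ contains the image of an open subgroup of $\widetilde\bL(\A_f)$. So does $B$, because $\G$ acts on $\widetilde\bL$ by conjugation. This open subgroup meets $\Sigma$ in a subgroup of finite index, whose image is an infinite subgroup of $B\cap\Gamma$. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABB} M.~Ab\'ert, N.~Bergeron, I.~Biringer, T.~Gelander, N.~Nikolov, J.~Raimbault and I.~Samet, \emph{On the growth of $L^2$-invariants for sequences of lattices in Lie groups}, Ann. of Math. 185 (2017), 711--790.

\bibitem{BV} N.~Bergeron and A.~Venkatesh, \emph{The asymptotic growth of torsion homology for arithmetic groups}, J. Inst. Math. Jussieu 12 (2013), 391--447. Numbering follows arXiv:1004.1083.

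\bibitem{BGV} N.~Berline, E.~Getzler and M.~Vergne, \emph{Heat kernels and Dirac operators}, Springer, 1992.

\bibitem{Bi} J.-M.~Bismut, \emph{Hypoelliptic Laplacian and orbital integrals}, Ann. of Math. Studies 177, Princeton, 2011.

\bibitem{BMZ} J.-M.~Bismut, X.~Ma and W.~Zhang, \emph{Asymptotic torsion and Toeplitz operators}, J. Inst. Math. Jussieu 16 (2017), 223--349.

\bibitem{BZ} J.-M.~Bismut and W.~Zhang, \emph{An extension of a theorem by Cheeger and M\"uller}, Ast\'erisque 205 (1992).

\bibitem{BW} A.~Borel and N.~Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

\bibitem{Ch} J.~Cheeger, \emph{Analytic torsion and the heat equation}, Ann. of Math. 109 (1979), 259--322.

\bibitem{CM} T.~Colding and W.~Minicozzi, \emph{Generic mean curvature flow I; generic singularities}, Ann. of Math. 175 (2012), 755--833.

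\bibitem{FL} T.~Finis and E.~Lapid, \emph{An approximation principle for congruence subgroups}, J. Eur. Math. Soc. 20 (2018), 1075--1138.

\bibitem{FJ} M.~Flensted-Jensen, \emph{Spherical functions on a real semisimple Lie group. A method of reduction to the complex case}, J. Funct. Anal. 30 (1978), 106--146.

\bibitem{Ga} R.~Gangolli, \emph{Asymptotic behavior of spectra of compact quotients of certain symmetric spaces}, Acta Math. 121 (1968), 151--192.

\bibitem{He} S.~Helgason, \emph{Groups and geometric analysis}, Academic Press, 1984.

\bibitem{HS} E.~Hess and T.~Schick, \emph{$L^2$-torsion of hyperbolic manifolds}, Manuscripta Math. 97 (1998), 329--334.

\bibitem{Li} B.~Liu, \emph{On full asymptotics of real analytic torsions for compact locally symmetric orbifolds}, Anal. PDE 17 (2024).

\bibitem{Lo} J.~Lott, \emph{Heat kernels on covering spaces and topological invariants}, J. Differential Geom. 35 (1992), 471--510.

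\bibitem{Lu} W.~L\"uck, \emph{Approximating $L^2$-invariants by their finite-dimensional analogues}, Geom. Funct. Anal. 4 (1994), 455--481.

\bibitem{MS} H.~Moscovici and R.~Stanton, \emph{$R$-torsion and zeta functions for locally symmetric manifolds}, Invent. Math. 105 (1991), 185--216.

\bibitem{Mu} W.~M\"uller, \emph{Analytic torsion and $R$-torsion for unimodular representations}, J. Amer. Math. Soc. 6 (1993), 721--753.

\bibitem{MP} W.~M\"uller and J.~Pfaff, \emph{Analytic torsion and $L^2$-torsion of compact locally symmetric manifolds}, J. Differential Geom. 95 (2013), 71--119.

\bibitem{No} M.~Nori, \emph{On subgroups of $\mathrm{GL}_n(\mathbf F_p)$}, Invent. Math. 88 (1987), 257--275.

\bibitem{Ol} M.~Olbrich, \emph{$L^2$-invariants of locally symmetric spaces}, Doc. Math. 7 (2002), 219--237; arXiv:math/0009039.

\bibitem{Pi} R.~Pink, \emph{Strong approximation for Zariski dense subgroups over arbitrary global fields}, Comment. Math. Helv. 75 (2000), 608--643.

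\bibitem{PR} V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem{Sh} S.~Shen, \emph{Analytic torsion, dynamical zeta functions, and the Fried conjecture}, Anal. PDE 11 (2018), 1--74.

\bibitem{Shi} M.~Shimada, \emph{The heat kernel on a complex semisimple Lie group and an integral presentation of the heat kernel on its split real form}, arXiv:2603.00370.

\end{thebibliography}

\end{document}
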